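\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{A Short Proof of Polynomial Bohnenblust--Hille Bounds\\
for Products of Cyclic Groups}\\[0.35em]
\large A maximum principle on a product of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\ge2$, and let $f$ be a function on a product of cyclic groups of order
$K$ whose Fourier characters each involve at most $d$ coordinates. We prove
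that the $\ell^{2d/(d+1)}$ norm of $\wh f$ is at most
$7K^{5/2}d^{7/2}\|f\|_\infty$. This contains the polynomial
Bohnenblust--Hille bound of Slote and Volberg, and the power of $d$ no longer
depends on $K$. The proof uses neither hypercontractivity nor random colorings.
It rests on one differential inequality and the second derivative test at a
point of maximum.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequality of Bohnenblust and Hille \cite{BH} bounds the $\ell^{2d/(d+1)}$
norm of the coefficients of a polynomial of degree $d$ by its maximum on the
polytorus, with a constant independent of the number of variables. The constant
was shown to be at most exponential in $d$ in \cite{DFOOS}, and subexponential
in \cite{BPS}. A subexponential bound on the Boolean cube followed in
\cite{DMP}.

For products of cyclic groups, dimension-free inequalities were proved in
\cite{SVZ,BKSVZ}. The degree was replaced by the number of active coordinates
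in \cite{DGMMM}, and the constant was made subexponential in \cite{PR}.

Polynomial growth was discovered by Pellegrino and Teixeira \cite{PT} on the
polytorus. Their weighted bootstrap was carried to the cube by Ivanisvili
\cite{I} and by Slote and Volberg, who also treated all cyclic groups
\cite{SV}. The exponents were then lowered in \cite{STV} for the cube and in
\cite{BNPR} for every $K$. All these proofs split the variables into random
blocks, estimate the blocks by hypercontractivity, and check that the gain from
the weights exceeds the accumulated losses.

This note gives a shorter proof of the theorem of \cite{SV}, in which the
variables are never split.

\subsection{The problem and the result}

Let $C_K$ be the group of $K$-th roots of unity. A function $f:C_K^N\to\C$ has
the expansion
\[
 f(z)=\sum_{\alpha\in\{0,\dots,K-1\}^N}\wh f(\alpha)z^\alpha .
\]
Put $\supp\alpha=\{j:\alpha_j\ne0\}$ and $s(\alpha)=\#\supp\alpha$. We say that
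$f$ has \emph{interaction order} at most $d$ if $\wh f(\alpha)=0$ whenever
$s(\alpha)>d$. Throughout,
\[
 p_r=\frac{2r}{r+1},\qquad\text{so that}\qquad \frac2{p_r}=1+\frac1r .
\]

\begin{theorem}[Polynomial cyclic Bohnenblust--Hille bound]
\label{thm:main}
Let $K\ge2$ and $d,N\ge1$. Every $f:C_K^N\to\C$ of interaction order at most
$d$ satisfies
\[
 \Big(\sum_\alpha|\wh f(\alpha)|^{p_d}\Big)^{1/p_d}
 \le 7K^{5/2}d^{7/2}\|f\|_\infty .
\]
In particular, this holds if $\wh f$ is supported on
$\alpha_1+\dots+\alpha_N\le d$.
\end{theorem}

Theorem 1.1 of \cite{SV} is this statement with the constant
$C(K)d^{4\gamma_K+5}$, where $\gamma_2=\frac12$ and
$\gamma_K=\frac{K\log(K-1)}{4(K-2)}$ for $K\ge3$. Since $\gamma_K>0$, it
follows from Theorem \ref{thm:main}, and so does the estimate
$C(K)=O(K^{5/2})$ announced in the abstract of \cite{SV}.

\subsection{Provenance of the ingredients}

\paragraph{The weighted square function.}
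The idea of estimating a weighted sum of squares over all levels, with the
exponent $p_r$ on level $r$, is due to \cite{PT}. Grading by interaction order
and treating the lowest levels by Bernstein's inequality are as in \cite{SV}.

\paragraph{The multilinear recursion.}
For multilinear forms, \cite{BPS} passes from order $r$ to order $r+1$ at the
cost $1+O(1/r)$, using an extension of Blei's inequality \cite{Blei}. Lemma
\ref{lem:mixed} is a linearized version of that extension for symmetric arrays,
and Proposition \ref{prop:step} is an infinitesimal counterpart of their
recursion.

\paragraph{The differential operator.}
The operator $L$ below is the generator of the Wright--Fisher diffusion
\cite[Chapter 10]{EK}. Derivatives of the multilinear extension of a Boolean
function were studied along martingales in \cite{EG}, and along this diffusion
in \cite{EMR}. No stochastic process is needed here. Extracting a squared
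gradient from the Laplacian of a $p$-th power is a classical device of
Littlewood--Paley theory \cite[Chapter IV]{Stein}.

\subsection{Important points in the proof}

We view the mean of $f$ under a product measure $x$ as a polynomial $P(x)$, and
let $u_r(x)$ be the square of a weighted $\ell^{p_r}$ norm of its $r$-th
derivatives. There are three facts to prove.
\begin{enumerate}
\item At the uniform measure, $u_r$ controls the Fourier coefficients of level
$r$ (Lemma \ref{lem:center}).
\item At every $x$, both $u_1$ and $u_2$ are bounded by a polynomial in $d$
(Lemma \ref{lem:low}).
\item Up to a smoothing, $Lu_r\ge\frac{r-1}{r+1}u_{r+1}-(r+1)u_r$
(Proposition \ref{prop:step}).
\end{enumerate}
By the third fact, a suitable sum $U=\sum_{r\ge2}c_ru_r$ satisfies
$LU\ge U-u_2/12$. At a maximum of $U$ we have $LU\le0$, and so
$\max U\le\max u_2/12$.

\section{Fourier notation and the product of simplices}

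Until Section \ref{sec:final}, $f$ is real-valued, has interaction order at
most $d$, and satisfies $\|f\|_\infty\le1$. For $r\ge1$ put
\[
 A_r=\Big(\sum_{s(\alpha)=r}|\wh f(\alpha)|^{p_r}\Big)^{1/p_r}.
\]
For a real matrix $x=(x_{j,a})$, with $1\le j\le N$ and $a\in C_K$, define
\begin{equation}
\label{eq:P}
 P(x)=\sum_\alpha\wh f(\alpha)\prod_{j\in\supp\alpha}
 \Big(\sum_{a\in C_K}x_{j,a}\,a^{\alpha_j}\Big).
\end{equation}
This polynomial has degree at most $d$ and is affine in each row of $x$. It is
real, because the terms indexed by $\alpha$ and by $-\alpha$ modulo $K$ are
conjugate. Let $\Delta$ be the compact set of matrices whose rows are
probability vectors. For $x\in\Delta$, $P(x)$ is the mean of $f$ under the
product of the rows. Hence $|P|\le1$ on $\Delta$.

An \emph{edge in row $j$} is a triple $e=(j,a,b)$ with distinct $a,b\in C_K$,
where each unordered pair $\{a,b\}$ is listed once, in a fixed order. Let $E$
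be the set of all edges, and put
\[
 w_e(x)=x_{j,a}x_{j,b},\qquad
 \partial_e=\frac{\partial}{\partial x_{j,a}}-\frac{\partial}{\partial x_{j,b}}.
\]
For $I=(e_1,\dots,e_r)\in E^r$ write $w_I=w_{e_1}\cdots w_{e_r}$ and
$P_I=\partial_{e_1}\cdots\partial_{e_r}P$. Our main objects are
\[
 u_r(x)=\Big(\sum_{I\in E^r}w_I(x)\,|P_I(x)|^{p_r}\Big)^{2/p_r},
 \qquad x\in\Delta .
\]
Note that $u_{d+1}=0$. Let $\bar x\in\Delta$ be the matrix with all entries
equal to $1/K$.

\begin{lemma}[Recovery of the Fourier coefficients]
\label{lem:center}
For every $r\ge1$,
\[
 (r!)^{1+1/r}A_r^2\le K^3u_r(\bar x).
\]
\end{lemma}

\begin{proof}
Write $p=p_r$ and fix distinct rows $j_1,\dots,j_r$. Let $\alpha$ run over the
indices with support $\{j_1,\dots,j_r\}$, and $I$ over the tuples of edges
$e_k=(j_k,a_k,b_k)$. Every undifferentiated factor in \eqref{eq:P} vanishes at
$\bar x$, so
\[
 P_I(\bar x)=\sum_\alpha\wh f(\alpha)
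 \prod_{k=1}^r\big(a_k^{\alpha_{j_k}}-b_k^{\alpha_{j_k}}\big).
\]
For $1\le m,n<K$, orthogonality of characters gives
$\sum_{\{a,b\}}(a^m-b^m)\overline{(a^n-b^n)}=K^2\delta_{mn}$. Therefore
$\sum_IP_I(\bar x)^2=K^{2r}\sum_\alpha|\wh f(\alpha)|^2$. There are fewer than
$K^r$ indices $\alpha$, and $\frac1p-\frac12=\frac1{2r}$, so
\[
 \Big(\sum_\alpha|\wh f(\alpha)|^p\Big)^{1/p}
 \le K^{1/2-r}\Big(\sum_IP_I(\bar x)^2\Big)^{1/2}
 \le K^{3/2}\Big(\sum_Iw_I(\bar x)|P_I(\bar x)|^p\Big)^{1/p}.
\]
The last step uses $p\le2$ and $w_I(\bar x)^{1/p}=K^{-r-1}$. Take $p$-th powers
and sum over $(j_1,\dots,j_r)$. Each support occurs $r!$ times, which gives
$r!\,A_r^p\le(K^3u_r(\bar x))^{p/2}$.
\end{proof}

\section{Analytic inputs}

\subsection{Three classical inequalities}

These are the only results that we quote.

\paragraph{Bernstein's inequality \cite[Chapter X]{Z}.}
A trigonometric polynomial $T$ of degree at most $d$ satisfies
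$\|T'\|_\infty\le d\|T\|_\infty$.

\paragraph{Littlewood's $4/3$ inequality \cite{L}.}
Every finite real matrix $(b_{ik})$ satisfies
\[
 \Big(\sum_{i,k}|b_{ik}|^{4/3}\Big)^{3/4}
 \le\sqrt2\max_{|\sigma_i|,|\tau_k|\le1}
 \Big|\sum_{i,k}b_{ik}\sigma_i\tau_k\Big|.
\]
(The value $\sqrt2$ comes from the sharp Khintchine constant \cite{Sz}.)

\paragraph{The Loomis--Whitney inequality \cite{LW,F}.}
For $J\in E^{r+1}$, let $J\setminus k\in E^r$ be $J$ with its $k$-th entry
deleted. Every $h:E^r\to[0,\infty)$ satisfies
\[
 \sum_{J\in E^{r+1}}\prod_{k=1}^{r+1}h_{J\setminus k}^{1/r}
 \le\Big(\sum_{I\in E^r}h_I\Big)^{(r+1)/r}.
\]

\subsection{The two lowest levels}

\begin{lemma}[Low levels]
\label{lem:low}
On $\Delta$ we have $u_1\le Kd^2$ and $u_2\le8K^2d^4$.
\end{lemma}

\begin{proof}
Fix $x\in\Delta$ and put $y=(x+\bar x)/2$. For $\sigma\in[-1,1]^E$ consider the
constant-coefficient operator
\[
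 D_\sigma=K^{-1/2}\sum_{e\in E}\sigma_e\,w_e(x)^{3/4}\partial_e .
\]
It is the derivative along a matrix $v$ whose rows sum to zero. Since
$\sum_bx_{j,b}^{3/4}\le K^{1/4}$,
\[
 v_{j,a}^2\le K^{-1/2}x_{j,a}^{3/2}\le x_{j,a}y_{j,a}.
\]
Consequently the ellipse
\[
 \xi(\theta)=x\cos^2\tfrac\theta2+2v\cos\tfrac\theta2\sin\tfrac\theta2
 +y\sin^2\tfrac\theta2
 =x+v\sin\theta+\tfrac12(y-x)(1-\cos\theta)
\]
lies in $\Delta$. Thus $P\circ\xi$ is a trigonometric polynomial of degree at
most $d$, bounded by $1$. Bernstein's inequality for its first two derivatives
at $\theta=0$ gives
\[
 |D_\sigma P(x)|\le d,\qquad |D_\sigma^2P(x)+\lambda|\le d^2,
\]
where $\lambda=\frac12\langle\nabla P(x),y-x\rangle$ does not depend on
$\sigma$.

Take $\sigma_e=\operatorname{sign}P_e(x)$ in the first bound. As
$w_e\le w_e^{3/4}$, we get $u_1(x)\le Kd^2$. The second bound and the identity
$D_\sigma D_\tau=D_{(\sigma+\tau)/2}^2-D_{(\sigma-\tau)/2}^2$ give, for all
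$\sigma,\tau\in[-1,1]^E$,
\[
 \Big|\sum_{e,e'}\sigma_e\tau_{e'}\,w_{e,e'}(x)^{3/4}P_{e,e'}(x)\Big|
 =K|D_\sigma D_\tau P(x)|\le2Kd^2 .
\]
By Littlewood's inequality, $u_2(x)^{1/2}\le2\sqrt2\,Kd^2$.
\end{proof}

\section{A mixed-norm tool}

\begin{lemma}[Removing one index]
\label{lem:mixed}
Let $r\ge1$, and let $\phi_I>0$ for $I\in E^r$. At every point of $\Delta$,
\[
 u_{r+1}\le\Big(\sum_{I\in E^r}w_I\phi_I\Big)^{1/r}
 \sum_{I\in E^r}w_I\phi_I^{-1/r}\sum_{e\in E}w_eP_{I,e}^2 .
\]
\end{lemma}

\begin{proof}
For $J\in E^{r+1}$ put $\Phi_J=\prod_{k=1}^{r+1}\phi_{J\setminus k}^{1/r}$.
H\"older's inequality with exponents $r+2$ and $\frac{r+2}{r+1}$ gives
\[
 u_{r+1}\le\Big(\sum_Jw_J\Phi_J\Big)^{1/(r+1)}
 \sum_Jw_JP_J^2\,\Phi_J^{-1/(r+1)}.
\]
Since $w_J=\prod_kw_{J\setminus k}^{1/r}$, the Loomis--Whitney inequality with
$h_I=w_I\phi_I$ bounds the first factor by $(\sum_Iw_I\phi_I)^{1/r}$. In the
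second factor use the arithmetic--geometric mean inequality,
\[
 \Phi_J^{-1/(r+1)}\le\frac1{r+1}\sum_{k=1}^{r+1}\phi_{J\setminus k}^{-1/r}.
\]
Permuting the entries of $J$ does not change $w_JP_J^2$, so each $k$
contributes the same sum as $k=r+1$.
\end{proof}

\section{From one level to the next}

Define
\[
 L=\frac12\sum_{e\in E}w_e\,\partial_e^2 .
\]
For smooth $G$ and $\psi$, the chain rule reads
\begin{equation}
\label{eq:chain}
 L\psi(G)=\psi'(G)LG+\frac12\psi''(G)\sum_ew_e(\partial_eG)^2 .
\end{equation}
Moreover $Lw_e=-w_e$, because $\partial_{e'}^2w_e$ equals $-2$ for $e'=e$ and
$0$ otherwise.

\begin{proposition}[Differential inequality]
\label{prop:step}
For $r\ge2$ there are functions $u_{r,\eps}$, $\eps>0$, each smooth near
$\Delta$, such that $u_{r,\eps}\to u_r$ uniformly on $\Delta$ as $\eps\to0$,
and
\[
 Lu_{r,\eps}\ge\frac{r-1}{r+1}\,u_{r+1}-(r+1)\,u_{r,\eps}
 \qquad\text{on }\Delta .
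\]
\end{proposition}

\begin{proof}
Write $p=p_r$ and $\psi(t)=(t^2+\eps^2)^{p/2}$. Since $1<p<2$,
\begin{equation}
\label{eq:psi}
 \psi''(t)=p(t^2+\eps^2)^{p/2-2}\big((p-1)t^2+\eps^2\big)
 \ge p(p-1)\psi(t)^{-1/r}.
\end{equation}
Let $E^r_*$ be the set of tuples whose edges lie in $r$ distinct rows. Define
\[
 F=(\#E)^r\eps^p+\sum_{I\in E^r_*}w_I\psi(P_I),\qquad u_{r,\eps}=F^{2/p}.
\]
As $P$ is affine in each row, $P_I=0$ for $I\notin E^r_*$. On $\Delta$ we
therefore have $F>0$ and $F\ge\sum_{I\in E^r}w_I\psi(P_I)$, and
$u_{r,\eps}\to u_r$ uniformly.

Let $I\in E^r_*$. Again because $P$ is affine in each row, $LP_I=0$, and $P_I$
does not depend on the rows that $I$ meets. The $r+1$ factors of
$w_{e_1}\cdots w_{e_r}\psi(P_I)$ thus depend on disjoint sets of rows, and $L$
acts on this product with no cross terms:
\[
 L\big(w_I\psi(P_I)\big)
 =-r\,w_I\psi(P_I)+\frac12w_I\psi''(P_I)\sum_ew_eP_{I,e}^2 .
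\]
Sum over $I\in E^r_*$, noting that the last term vanishes for all other $I$. By
\eqref{eq:psi}, and then by Lemma \ref{lem:mixed} with $\phi_I=\psi(P_I)$,
\[
 LF+rF\ge\frac{p(p-1)}2\sum_{I\in E^r}w_I\psi(P_I)^{-1/r}\sum_ew_eP_{I,e}^2
 \ge\frac{p(p-1)}2F^{-1/r}u_{r+1}.
\]
Finally, $t\mapsto t^{2/p}$ is convex, so \eqref{eq:chain} yields
\[
 Lu_{r,\eps}\ge\frac2pF^{1/r}LF\ge(p-1)u_{r+1}-\frac{2r}p\,u_{r,\eps}.
\]
Here $p-1=\frac{r-1}{r+1}$ and $\frac{2r}p=r+1$.
\end{proof}

\section{The maximum principle}

\begin{theorem}[Weighted estimate]
\label{thm:weighted}
We have
\[
 \sum_{r=1}^d\frac{A_r^2}{r^3}\le5K^5d^4 .
\]
\end{theorem}

\begin{proof}
Lemmas \ref{lem:center} and \ref{lem:low} give $A_1^2\le K^4d^2$, so we may
assume $d\ge2$. For $r\ge2$ put
\[
 c_r=\frac1{r(r-1)\,(r+2)!},\qquad\text{so that}\qquad
 \frac{r-1}{r+1}\,c_r=(r+3)\,c_{r+1}.
\]
Let $U=\sum_{r=2}^dc_ru_r$ and $U_\eps=\sum_{r=2}^dc_ru_{r,\eps}$. We keep $f$
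fixed, and write $o(1)$ for terms that tend to zero uniformly on $\Delta$ as
$\eps\to0$. Proposition \ref{prop:step} and $u_{d+1}=0$ give
\begin{equation}
\label{eq:LU}
 LU_\eps\ge\sum_{r=3}^d(r+2)c_ru_r-\sum_{r=2}^d(r+1)c_ru_{r,\eps}
 =U_\eps-4c_2u_2+o(1).
\end{equation}

Let $x$ be a point at which $U_\eps$ attains its maximum over $\Delta$. If
$w_e(x)>0$, one can move from $x$ a little in both directions along
$\partial_e$ without leaving $\Delta$, so $\partial_e^2U_\eps(x)\le0$. The
other edges do not contribute to $L$ at $x$. Hence $LU_\eps(x)\le0$, even if
$x$ is a boundary point. Evaluate \eqref{eq:LU} at $x$, let $\eps\to0$, and use
Lemma \ref{lem:low} with $c_2=1/48$:
\[
 \max_\Delta U\le4c_2\max_\Delta u_2\le\tfrac23K^2d^4 .
\]
On the other hand, Lemma \ref{lem:center} and $(r!)^{1/r}\ge r/3$ give, for
$r\ge2$,
\[
 K^3c_ru_r(\bar x)\ge\frac{(r!)^{1/r}A_r^2}{(r-1)r(r+1)(r+2)}
 \ge\frac{A_r^2}{6r^3}.
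\]
Thus $\sum_{r=2}^dA_r^2/r^3\le6K^3U(\bar x)\le4K^5d^4$. Add the bound for
$A_1^2$.
\end{proof}

\section{Polynomial cyclic Bohnenblust--Hille bounds}
\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $f$ be real with $\|f\|_\infty\le1$, and put $A_0=|\wh f(0)|\le1$.
Theorem \ref{thm:weighted} gives $\sum_{r=0}^dA_r^2\le6K^5d^7$. Since
$p_r\le p_d$ for $1\le r\le d$, and $d+1\le2^d$,
\[
 \Big(\sum_\alpha|\wh f(\alpha)|^{p_d}\Big)^{1/p_d}
 \le\Big(\sum_{r=0}^dA_r^{p_d}\Big)^{1/p_d}
 \le(d+1)^{1/(2d)}\Big(\sum_{r=0}^dA_r^2\Big)^{1/2}
 \le\sqrt{12}\,K^{5/2}d^{7/2}.
\]
Conjugating a character does not change its support. So if a complex $f$ has
interaction order at most $d$, its real and imaginary parts do too, and the
theorem follows from $2\sqrt{12}<7$. Its last assertion holds because
$s(\alpha)\le\alpha_1+\dots+\alpha_N$.
\end{proof}

\section{The difference with \texorpdfstring{\cite{SV}}{Slote--Volberg}}

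In \cite{SV}, level $r$ is compared with all pairs of levels in a window around
$r/2$. This takes Potts hypercontractivity, a row--column estimate, two-block
interpolation, a summation lemma with variable exponents, a bound for the cost
of the noise, a capture estimate for random colorings, and a numerical check
that the resulting constant is below $1$. The first three levels need spectral
projections and the cyclic Bohnenblust--Hille inequality of \cite{DGMMM}.

Here level $r+1$ is compared only with level $r$, pointwise, by taking two
derivatives. The weights are read off from a one-step recursion, and no earlier
inequality on cyclic groups is used.

\begin{remark}[Dependence on $K$]
Proposition \ref{prop:step} has the same constants for all $K$. This is why the
power of $d$ is absolute, while the powers in \cite{SV,BNPR} grow like
$\log K$.
\end{remark}

\begin{remark}[Scope]
The exponent $7/2$ has not been optimized. Up to logarithmic factors,
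\cite{BNPR} obtains the exponent $\frac32+2\gamma_K$ by a longer argument. That
exponent is smaller than $7/2$ for $K\le47$ and larger for $K\ge48$.
\end{remark}

\end{document}
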